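\documentclass[onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{result}{Result}
\newcommand{\bx}{\bm{x}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bt}{\bm{t}}
\newcommand{\by}{\bm{y}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\Fbar}{\overline{\mathcal F}}

\begin{document}
\title{Four encoding layers are necessary and sufficient for universal approximation with one clean qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parameterized circuits for deterministic quantum computation with one qubit (DQC1) are known to match the number of Fourier frequencies of a quantum neural network (QNN) when their depth is doubled. In this work, we determine which functions they can generate when the width and the trainable unitaries are unrestricted. We find a sharp threshold at four data-encoding layers. Two layers approximate precisely the periodic functions whose Fourier coefficients have $\ell_1$ norm at most one. Three layers, at any width, have exponentially small correlation with a classifier that a one-layer QNN computes exactly. Four layers generate every multivariate trigonometric polynomial of supremum norm below one, exactly and without rescaling the output. We also show that every QNN equals a DQC1 model with four times as many layers, and that no smaller factor works for all QNNs. With $L\geq4$ layers of $r$ unweighted rotations per feature, the fully usable bandwidth scales as $L\sqrt r$, although the spectrum extends to $Lr/2$. Finally, real polynomials of degree $K$ in $d$ variables and norm at most $1-\delta$ require only $O(d\log(2dK/\delta))$ mixed qubits if more layers are allowed.
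\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Most models of quantum machine learning start from a pure state of many qubits. Ensemble processors do not supply such states easily, so it is useful to know how much of a model's power depends on them. Deterministic quantum computation with one qubit (DQC1), in which all qubits but one are maximally mixed, is the natural setting for this question~\cite{KL}.

The expressivity of pure-state models is well developed. The output of a quantum neural network (QNN) is a Fourier series, and one encoding layer gives universal approximation if the width and the observable are unrestricted~\cite{Schuld}. A single pure qubit is also universal when the data are uploaded many times~\cite{PS21,Yu22,PS24}. Recently, multivariate trigonometric polynomials were realized with the fewest possible encoding gates, subject to a normalization that can be much larger than their supremum norm~\cite{Jing}.

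Less is known for DQC1. Kim and Park introduced parameterized DQC1 circuits as a machine learning (ML) model and showed that $n$ mixed qubits and $L$ encoding layers produce up to $2^{nL}$ frequencies~\cite{KP}. On the basis of this count, they concluded that DQC1 is as expressive as a QNN after its depth or width is doubled. However, a frequency count does not say which Fourier coefficients can occur. This matters for DQC1, because a normalized trace can suppress coefficients exponentially, and a suppressed signal is exponentially costly to measure. For Boolean oracles, later work has indeed found restrictions on the Fourier coefficients of DQC1 algorithms~\cite{Girish,Shao}. To our knowledge, the class of functions generated by the model of Ref.~\cite{KP} has not been determined.

In this work, we determine this class, up to uniform approximation and at unrestricted width, for $L=2$ and for every $L\geq4$. Writing $\Fbar_L$ for the periodic functions that $L$ layers can approximate, our main result is
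\begin{equation}
\label{eq:main}
\Fbar_1\subsetneq\Fbar_2=\Big\{g:\sum_{\bom}|\hat g(\bom)|\leq1\Big\}\subsetneq\Fbar_3\subsetneq\Fbar_4=\Fbar_5=\cdots=\{g\text{ continuous}:\|g\|_\infty\leq1\}.
\end{equation}
The failure at three layers cannot be repaired by a fixed rescaling of the output, while four layers represent polynomials exactly. Thus the factor of two suggested by frequency counting does not carry over to functions, and we show that the correct factor is four. The constructions use the mixed qubits as catalytic memory~\cite{BCKLS}, whose connection to DQC1 is known for Boolean computation~\cite{ASV,QCS}. We adapt procedures of Potechin~\cite{Potechin} and of Cook and Mertz~\cite{CM}. The new step is to feed them a continuous input through a mixed register in such a way that the discretization error is a linear map, which can be inverted in advance.

Sections~\ref{sec:dqc1} and~\ref{sec:model} recall the protocol and define the model. Section~\ref{sec:below} derives the limitations of three or fewer layers, and Sec.~\ref{sec:four} gives the four-layer construction and the comparison with QNNs. Section~\ref{sec:unweighted} treats unweighted rotations, and Sec.~\ref{sec:small} reduces the number of qubits. Finite temperatures and multi-qubit measurements are considered in Sec.~\ref{sec:thermal}. We close in Sec.~\ref{sec:conc} with limitations and open problems.

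\section{DQC1}
\label{sec:dqc1}

The protocol uses one signal qubit, which we take to be pure, and a working register of $n$ maximally mixed qubits. The signal qubit is put in the state $|+\rangle$ and controls a unitary $U$ on the working register. Afterwards its Pauli expectation values satisfy
\begin{equation}
\langle\sigma_x\rangle+i\langle\sigma_y\rangle=\tau(U),
\end{equation}
where $\tau$ denotes the trace divided by the dimension~\cite{KL}. Resolving the sign of an expectation value of size $\epsilon$ takes on the order of $\epsilon^{-2}$ runs. For this reason we keep track of the amplitude of every function that we generate.

\section{DQC1 for ML}
\label{sec:model}

Following Ref.~\cite{KP}, a model with $L$ layers maps an input $\bx\in\mathbb R^d$ to
\begin{equation}
\label{eq:model}
f(\bx)=\tau\big(W_1V_1(\bx)\cdots W_LV_L(\bx)\big),\qquad
V_l(\bx)=\prod_{q=1}^n\exp\Big(-\frac i2(\bm\lambda_{lq}\cdot\bx)\,\sigma_z^{(q)}\Big).
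\end{equation}
The trainable blocks $W_l$ are arbitrary unitaries independent of $\bx$, and depth always means the number $L$ of encoding layers. We allow any weights $\bm\lambda_{lq}\in\mathbb R^d$, and we call a qubit \emph{idle} if all its weights vanish. This freedom strengthens our negative results. Section~\ref{sec:unweighted} shows that universality at four layers needs neither weights nor idle qubits.

Let $\mathcal F_L$ be the set of functions~\eqref{eq:model} over all $n$, weights and blocks. Let $\Fbar_L$ be the set of functions, $2\pi$-periodic in each variable, that are uniform limits on $\mathbb R^d$ of elements of $\mathcal F_L$. These sets grow with $L$, and their elements are continuous and bounded by one. For an integer $K\geq1$, we denote by $\mathcal T_K$ the complex trigonometric polynomials with frequencies in $\{-K,\dots,K\}^d$. Throughout, $0<\delta<1$.

Three elementary observations will be used repeatedly. First, $V_l^\dagger=\sigma_x^{\otimes n}V_l\sigma_x^{\otimes n}$, so an inverse layer is an ordinary layer with the same weights. Second, if an idle register acts only as a control, the output is the mean of the outputs in its basis sectors. Third, any block may be replaced by a \emph{contraction}, that is, an operator of norm at most one, at the cost of one idle qubit. Indeed, a contraction has a singular value decomposition
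\begin{equation}
\label{eq:contraction}
P\cos\Theta\,P'=\tfrac12\big(Pe^{i\Theta}P'+Pe^{-i\Theta}P'\big),
\end{equation}
and a fresh idle qubit can select between the two unitaries on the right.

Our constructions use one particular encoding. For $m$ a power of two, give each feature $\log_2m$ qubits with weights $1,2,\dots,m/2$. We call these qubits a \emph{clock} of size $m$. The layer acts on them as
\begin{equation}
\label{eq:clock}
V(\bx)=\sum_{\bN\in\{0,\dots,m-1\}^d}e^{i\bN\cdot\bx}|\bN\rangle\langle\bN|,
\end{equation}
up to a scalar phase. This phase cancels because $V$ and $V^\dagger$ will always appear equally often.

\section{Expressivity below Four Layers}
\label{sec:below}

\subsection{One and Two Layers}

Every output is a finite sum $\sum_{\bom}c_{\bom}e^{i\bom\cdot\bx}$. Each $c_{\bom}$ is the mean of $f(\bx)e^{-i\bom\cdot\bx}$ over $\mathbb R^d$, so bounds on coefficients pass to uniform limits. For $L=1$, flipping all bits of a basis state reverses its frequency. At most half of the basis states can therefore contribute to a given $\bom\neq0$, and $|c_{\bom}|\leq1/2$.

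For $L=2$, expanding the trace and applying the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:wiener}
\sum_{\bom}|c_{\bom}|\leq2^{-n}\sum_{j,k}|(W_1)_{jk}|\,|(W_2)_{kj}|\leq1 .
\end{equation}
This is the only constraint. For $\bom\in\mathbb Z^d$, let $S_{\bom}|\bN\rangle=|\bN-\bom\bmod m\rangle$. The operator $S_{\bom}^\dagger V^\dagger S_{\bom}V$ multiplies $|\bN\rangle$ by $e^{i\bom\cdot\bx}$ unless the subtraction wraps around. Its normalized trace is thus within $2\|\bom\|_1/m$ of $e^{i\bom\cdot\bx}$. Now let $\sum|\hat g(\bom)|\leq1$, and truncate the Fourier series of $g$. Assign to each remaining frequency a fraction of the sectors of an idle register close to $|\hat g(\bom)|$, and include the phase of $\hat g(\bom)$ in the first block. Unused sectors receive the zero contraction. The output approximates $g$ uniformly, which proves the description of $\Fbar_2$ in Eq.~\eqref{eq:main}. In particular, $e^{ix_1}\in\Fbar_2\setminus\Fbar_1$.

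A third layer enlarges the class, since
\begin{equation}
\tau\big(e^{-ix\sigma_x}e^{-ix\sigma_y}e^{-ix\sigma_z}\big)=\cos^3x-\sin^3x
\end{equation}
has Fourier coefficients of $\ell_1$ norm $\sqrt2$.

\subsection{Three Layers}

By moving all blocks to the left, a three-layer output can be written as $f(\bx)=\tau(WE_1(\bx)E_2(\bx)E_3(\bx))$. Here $W$ is unitary and each $E_l$ is a fixed conjugate of $V_l$, so $E_l(\bx+\bt)=E_l(\bx)E_l(\bt)$. For an integrable test function $u$, put $Y=\int u\,E_1E_2E_3\,d\bx$. The Cauchy--Schwarz inequality and the cyclicity of the trace give
\begin{align}
\Big|\int uf\,d\bx\Big|^2&=|\tau(WY)|^2\leq\tau(Y^\dagger Y)\nonumber\\
&=\iint\overline{u(\bx)}u(\bx+\bt)\,\tau\big(E_3(\bt)\,E_2(-\bx)\,E_1(\bt)E_2(\bt)\,E_2(\bx)\big)\,d\bx\,d\bt .
\label{eq:cs}
\end{align}
For fixed $\bt$, the last trace is a two-layer function of $\bx$. Applying Eq.~\eqref{eq:wiener} to it yields
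\begin{equation}
\label{eq:three}
\Big|\int uf\,d\bx\Big|^2\leq\int\sup_{\bom\in\mathbb R^d}\Big|\int\overline{u(\bx)}u(\bx+\bt)e^{i\bom\cdot\bx}\,d\bx\Big|\,d\bt .
\end{equation}
The same derivation applies to finitely supported $u$, with sums in place of integrals. The right-hand side depends on neither the width nor the weights.

We apply Eq.~\eqref{eq:three} to two examples. The first is function approximation with $d=1$. Take $u(x)=e^{-i\kappa x^3}$ on $[0,1]$, with $\kappa>0$, and $u=0$ elsewhere. Van der Corput's lemma bounds the integral of $e^{i\psi}$ over an interval by $8/\sqrt{\min|\psi''|}$~\cite{Stein}. In the inner integral, $|\psi''|=6\kappa|t|$. The right-hand side of Eq.~\eqref{eq:three} is therefore at most $32/\sqrt{6\kappa}$, and for every amplitude $A>0$ and every $f\in\mathcal F_3$,
\begin{equation}
\label{eq:chirp}
\sup_{x\in[0,1]}\big|f(x)-Ae^{i\kappa x^3}\big|\geq A-4\kappa^{-1/4}.
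\end{equation}
The bound is positive for large $\kappa$, and the target extends to a continuous periodic function of norm $A$. For $d>1$, the same conclusion follows by setting the other features to zero.

The second example is classification with $d=3k$. The inputs are $\bx=\pi\bb$ with $\bb\in\{0,1\}^d$, and the labels are
\begin{equation}
\label{eq:label}
\ell(\bb)=(-1)^{b_1b_2b_3+b_4b_5b_6+\cdots+b_{d-2}b_{d-1}b_d}.
\end{equation}
A QNN with one encoding layer computes $\ell$ exactly. It applies $R_z(x_j)$ and a Hadamard gate to each qubit of $|+\rangle^{\otimes d}$, which produces $|\bb\rangle$, and then measures the diagonal observable $\ell$.

For $u(\pi\bb)=2^{-d}\ell(\bb)$, the right-hand side of Eq.~\eqref{eq:three} factorizes over the $k$ triples. In one triple, the shift of $\bb$ lies in $\{-1,0,1\}^3$. The zero shift contributes 8. Each of the six shifts with one nonzero entry leaves a phase such as $(-1)^{b_2b_3}$ and contributes
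\[
\max_{|z|=|z'|=1}|1+z+z'-zz'|=\max_{|z|=1}\big(|1+z|+|1-z|\big)=2\sqrt2 .
\]
The twelve shifts with two nonzero entries contribute at most 2 each, and the remaining eight contribute 1 each. Each factor is thus at most $(40+12\sqrt2)/64<0.944^2$. We have proved the following.

\begin{result}
\label{res:three}
For every $d$ and every $A>0$, some continuous periodic function of supremum norm $A$ lies outside $\Fbar_3$. For $d=3k$, every $f\in\mathcal F_3$ satisfies
\begin{equation}
\label{eq:corr}
\Big|2^{-d}\sum_{\bb}\ell(\bb)f(\pi\bb)\Big|\leq0.944^{\,k}.
\end{equation}
\end{result}

On some input, therefore, the sign of $\mathrm{Re}f$ is wrong or takes exponentially many runs to resolve. Frequency counting would pair this QNN with a two-layer DQC1 model.

The differencing in Eq.~\eqref{eq:cs} is the step that underlies the Gowers norms and the uniformity estimates for commuting multiple correlations~\cite{Gowers,Fran}. A related change of behavior between three and four factors was found for ergodic averages in von Neumann algebras~\cite{AET}. In our setting, one differencing step turns $L$ layers into $2(L-2)$, which is a reduction only when $L<4$.

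\section{Expressivity with Four Layers}
\label{sec:four}

With pure ancillas, one could estimate $\bx$, store the estimate, and look up the value of the target in a table. A mixed register has no known starting position and no blank memory. We first show that a weaker kind of lookup is sufficient, and then construct one that fits in four layers.

\subsection{Reading the Input with a Mixed Clock}
\label{sec:read}

The Fourier basis of the clock is $|\tilde\ba\rangle=m^{-d/2}\sum_{\bN}e^{2\pi i\bN\cdot\ba/m}|\bN\rangle$, with $\ba\in\{0,\dots,m-1\}^d$. In this basis $V(\bx)$ is an approximate translation:
\begin{equation}
|\langle\tilde\bb|V(\bx)|\tilde\ba\rangle|^2=\prod_{j=1}^dF\Big(x_j-\frac{2\pi}m(b_j-a_j)\Big),\qquad F(t)=\frac{\sin^2(mt/2)}{m^2\sin^2(t/2)} .
\end{equation}
Write $m=Qw$ with $Q$ and $w$ powers of two. Group the basis states into cells $\bc\in\mathcal C=\{0,\dots,Q-1\}^d$, and let $P_{\bc}$ project onto the states $|\tilde\bb\rangle$ with $\lfloor b_j/w\rfloor=c_j$ for all $j$. Then
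\begin{equation}
\label{eq:phi}
\langle\tilde\ba|V^\dagger P_{\bc}V|\tilde\ba\rangle=\prod_j\phi\big(x_j-t_j(\ba,\bc)\big),\qquad
\phi(t)=\sum_{u=0}^{w-1}F\Big(t-\frac{2\pi}m\Big(u-\frac{w-1}2\Big)\Big),
\end{equation}
where $t_j(\ba,\bc)=\frac{2\pi}m\big(wc_j+\frac{w-1}2-a_j\big)$. The vector $\bt(\ba,\bc)$ estimates $\bx$. The difficulty is that $\ba$ is available only before an encoding layer, and $\bc$ only after it.

For $J\geq2$, define a \emph{$J$-round lookup} for a table $H(\ba,\bc)$ to be a family of contractions on idle qubits such that
\begin{equation}
\label{eq:lookup}
\tau\big(A^{(1)}_{\ba}B^{(1)}_{\bc}\cdots A^{(J)}_{\ba}B^{(J)}_{\bc}\big)=H(\ba,\bc)\quad\text{for all }\ba,\bc .
\end{equation}
This can be viewed as a two-party communication protocol with one clean qubit~\cite{KlauckLim}.

In the circuit, different rounds may see different values $\bv_i=(\ba_i,\bc_i)$. We remove such terms by a convexity argument familiar from Behrend's construction~\cite{Behrend}. Let $\Psi(\bv)=(\bv,\|\bv\|_2^2)\in\mathbb Z^{2d+1}$, and set $\epsilon_1=1-J$ and $\epsilon_2=\cdots=\epsilon_J=1$. If $\sum_i\epsilon_i\Psi(\bv_i)=0$, expanding the squares gives $\sum_i\|\bv_i-\bv_1\|_2^2=0$. Hence $\sum_i\epsilon_i\Psi(\bv_i)$ vanishes exactly when all $\bv_i$ coincide. Its entries are smaller than $2dJm^2$ in modulus, so the same is true modulo the least power of two $m'\geq2dJm^2$.

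Add an idle register with basis $\mathbb Z_{m'}^{2d+1}$. Tensor $A^{(i)}_{\ba}$ with the translation by $\epsilon_i\Psi(\ba,0)$, and $B^{(i)}_{\bc}$ with the translation by $\epsilon_i\Psi(0,\bc)$. The total translation is $\sum_i\epsilon_i\Psi(\bv_i)$, and a nonzero translation is traceless. For the modified operators, $\tau(\prod_iA^{(i)}_{\ba_i}B^{(i)}_{\bc_i})$ therefore equals $H(\ba_1,\bc_1)$ if all $\bv_i$ coincide and is zero otherwise.

Now use the contractions $A^{(i)}=\sum_{\ba}|\tilde\ba\rangle\langle\tilde\ba|\otimes A^{(i)}_{\ba}$ and $B^{(i)}=\sum_{\bc}P_{\bc}\otimes B^{(i)}_{\bc}$ as the blocks of a model with $2J$ layers. Expanding the product and using Eq.~\eqref{eq:phi}, we obtain
\begin{equation}
\label{eq:discrete}
\tau\Big(\prod_{i=1}^JA^{(i)}V^\dagger B^{(i)}V\Big)=m^{-d}\sum_{\ba,\bc}H(\ba,\bc)\prod_j\phi\big(x_j-t_j(\ba,\bc)\big)^J .
\end{equation}
The output is exactly linear in the table.

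\subsection{Removing the Discretization Error}
\label{sec:exact}

Put $\eta=\delta/(4d)$, and choose $Q$ and $w$ so that
\begin{equation}
\label{eq:conditions}
(2\pi K/Q)^2\leq\eta,\qquad J(2+\ln w)/w\leq\eta .
\end{equation}
Let $S$ be the least power of two above $J$, and add an idle register with sectors $\bm s\in\{0,\dots,S-1\}^d$. In sector $\bm s$, replace $\bx$ by $\bx-2\pi\bm s/(Sm)$. This only conjugates the blocks $B^{(i)}$ by a fixed unitary. Given $h\in\mathcal T_K$, use in that sector the table
\begin{equation}
H(\ba,\bc)=h(\by),\qquad\by=\bt(\ba,\bc)+2\pi\bm s/(Sm).
\end{equation}
The output becomes $(Sm)^{-d}\sum_{\bm s,\ba,\bc}h(\by)\prod_j\phi(x_j-y_j)^J$.

For fixed $\bc$, the point $\by$ runs once, modulo $2\pi$, over a regular grid with $Sm$ points per coordinate. The summand is a trigonometric polynomial in $\by$ whose degree in each coordinate is at most $K+J(m-1)$. This is less than $Sm$ because $K<m$, so the grid average equals the integral. Summing over the $Q^d$ cells gives
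\begin{equation}
\label{eq:conv}
f(\bx)=(Th)(\bx),\qquad(Th)(\bx)=\int_{[-\pi,\pi]^d}h(\bx-\bt)\prod_jQ\,\phi(t_j)^J\frac{dt_j}{2\pi}.
\end{equation}

As a convolution, $T$ maps $\mathcal T_K$ to itself. Appendix~\ref{app:kernel} shows that under Eq.~\eqref{eq:conditions},
\begin{equation}
\label{eq:inverse}
\|Th\|_\infty\geq(1-\delta/2)\|h\|_\infty\qquad\text{for all }h\in\mathcal T_K .
\end{equation}
Hence $T$ is invertible on $\mathcal T_K$. For a target $g\in\mathcal T_K$ with $\|g\|_\infty\leq1-\delta$, take $h=T^{-1}g$. Then $\|h\|_\infty\leq1-\delta/2$, and $h$ is real if $g$ is real.

Let $R$ be the least power of two with $R\geq2/\delta$. We conclude that $f=g$ can be achieved with $2J$ layers, provided that all tables with $|H|\leq1-1/R$ have $J$-round lookups on a common register. For real $g$, real tables suffice. Apart from that register, the circuit uses $O(d\log(dJm))$ qubits, plus one for each nonunitary block.

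\subsection{A Two-Round Lookup}

We give every cell its own memory and extract one table entry with a commutator. This is a phase version of the idea behind Potechin's branching programs, which use a very large catalytic memory to read each input bit only a constant number of times~\cite{Potechin}.

Take one idle qubit with basis label $z$ and, for each cell $\bc$, an idle register with basis label $k_{\bc}\in\{0,\dots,R-1\}$. Let $X_{\bc}=\sum_{k=0}^{R-2}|k+1\rangle\langle k|$ act on the register of cell $\bc$. Every point of the unit disk is the midpoint of two points of the unit circle, so we can write
\begin{equation}
H(\ba,\bc)=\Big(1-\frac1R\Big)\frac{e^{i\theta_0(\ba,\bc)}+e^{i\theta_1(\ba,\bc)}}2 .
\end{equation}
Let $D_{\ba}$ be the diagonal unitary with entries $\exp(i\sum_{\bc}k_{\bc}\theta_z(\ba,\bc))$. In sector $z$, we have $D_{\ba}X_{\bc}D_{\ba}^\dagger=e^{i\theta_z(\ba,\bc)}X_{\bc}$. Since $\tau(X_{\bc}X_{\bc}^\dagger)=1-1/R$, it follows that
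\begin{equation}
\tau\big(D_{\ba}X_{\bc}D_{\ba}^\dagger X_{\bc}^\dagger\big)=H(\ba,\bc).
\end{equation}
This is a lookup with $J=2$ on $1+Q^d\log_2R$ qubits. To satisfy Eq.~\eqref{eq:conditions}, take for $Q$ the least power of two with $Q\geq4\pi K\sqrt{d/\delta}$, and for $w$ any power of two above a suitable constant times $(d/\delta)\ln(2d/\delta)$. This gives the following statement.

\begin{result}
\label{res:four}
There is an absolute constant $C$ such that, for any clock size $m\geq CK(d/\delta)^{3/2}\ln(2d/\delta)$, every $g\in\mathcal T_K$ with $\|g\|_\infty\leq1-\delta$ can be written as
\begin{equation}
\label{eq:four}
g(\bx)=\tau\big(W_1V(\bx)^\dagger W_2V(\bx)W_3V(\bx)^\dagger W_4V(\bx)\big)\quad\text{for all }\bx\in\mathbb R^d .
\end{equation}
The $W_l$ are unitaries on the clock and an idle register whose size does not depend on $g$. For the least such $m$, the circuit has $4d\log_2K+O(d\log(2d/\delta))$ encoding rotations and $O\big((26K\sqrt{d/\delta})^d\log(2/\delta)\big)$ qubits.
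\end{result}

The Fej\'er means of a continuous periodic function converge uniformly to it and do not exceed its norm. Scaling them by $1-\delta$ and letting $\delta\to0$ shows that $\Fbar_4$ is the whole unit ball. Together with Sec.~\ref{sec:below}, this completes the proof of Eq.~\eqref{eq:main}.

The margin $\delta$ cannot be removed. If $|f|\equiv1$, then the circuit unitary equals $f(\bx)I$. Its determinant does not depend on $\bx$, so $f$ is constant. Thus $e^{ix_1}$ is not an exact output at any depth. Moreover, $G$ rotations generate at most $2^G$ frequencies~\cite{KP}, so any model that covers these targets needs $G\geq d\log_2(2K+1)$. As $K\to\infty$, Result~\ref{res:four} is within a factor of four of this bound.

\subsection{Comparison with QNNs}

A QNN with $L$ encoding layers on $n$ pure qubits has the output $g(\bx)=\langle\bm0|U^\dagger MU|\bm0\rangle$. Here $U=W_0V_1W_1\cdots V_LW_L$, and $M$ is Hermitian with $\|M\|\leq1$. For integer weights, Result~\ref{res:four} realizes $(1-\delta)g$ in four layers, whatever the value of $L$. A separate argument gives $g$ itself and allows all real weights. It uses the Clifford representation of inner products~\cite{Tsirelson} and the correspondence between qubit circuits and exponentially wide free-fermion circuits~\cite{JKMW}.

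Let $\hat a_k$ be the Jordan--Wigner annihilation operators on $2^n$ qubits. For $v\in\mathbb C^{2^n}$, put $\gamma(v)=\sum_k(v_k\hat a_k^\dagger+\bar v_k\hat a_k)$. The anticommutation relations imply that $\gamma(v)$ is unitary for a unit vector $v$, and that $\tau(\gamma(v)\gamma(v'))=\mathrm{Re}\langle v|v'\rangle$. Second quantization is a unitary representation $\Gamma$ satisfying $\Gamma(Z)\gamma(v)\Gamma(Z)^\dagger=\gamma(Zv)$. Choosing $v=|\bm0\rangle$ and the unitary $Z=U^\dagger(M+i\sqrt{I-M^2})U$ gives
\begin{equation}
\label{eq:fermion}
g(\bx)=\tau\big(\gamma(v)\,\Gamma(Z)\,\gamma(v)\,\Gamma(Z)^\dagger\big).
\end{equation}
If $V_l$ has diagonal entries $e^{i\bom_k\cdot\bx}$, then $\Gamma(V_l)=\prod_k\exp(i\bom_k\cdot\bx\,\hat a_k^\dagger\hat a_k)$. Up to a scalar phase, this is an encoding layer with weights $\bom_k$. Each $\Gamma(V_l)$ and each inverse occurs twice in Eq.~\eqref{eq:fermion}, so the phases cancel. Combining this with Result~\ref{res:three} yields the following.

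\begin{result}
\label{res:qnn}
The output of every QNN with $L$ encoding layers belongs to $\mathcal F_{4L}$. No factor smaller than four works for all $L$, since some one-layer QNN outputs lie outside $\Fbar_3$.
\end{result}

\section{DQC1 with Unweighted Rotations}
\label{sec:unweighted}

Suppose now that every encoding gate is $R_z(x_j)$ for some $j$, and that each layer has at most $r$ such gates per feature. The spectrum then extends to $Lr/2$ in each coordinate, which suggests that parallel and serial repetitions are interchangeable~\cite{KP}. The coefficients behave differently.

Extend $f$ to complex inputs. H\"older's inequality for the normalized Schatten norms and the bound $\cosh t\leq e^{t^2/2}$ give
\begin{equation}
|f(\bx+i\by)|\leq\prod_l\tau\big(|V_l(\bx+i\by)|^L\big)^{1/L}=\prod_{l,q}\cosh^{1/L}\Big(\frac{L\bm\lambda_{lq}\cdot\by}2\Big)\leq e^{rL^2\|\by\|_2^2/8}.
\end{equation}
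As a function of $\bx$, $f(\bx+i\by)$ has coefficients $c_{\bom}e^{-\bom\cdot\by}$, which obey the same bound. Setting $\by=-4\bom/(rL^2)$ yields
\begin{equation}
\label{eq:gauss}
|c_{\bom}|\leq\exp\Big(-\frac{2\|\bom\|_2^2}{rL^2}\Big).
\end{equation}
Gaussian frequency profiles are known for pure-state models with random blocks~\cite{Barthe}, but Eq.~\eqref{eq:gauss} holds for every choice of blocks. In contrast, a one-layer QNN generates $\cos(rx)$ from a Greenberger--Horne--Zeilinger state. The $\sqrt r$ scaling parallels the standard quantum limit in DQC1 metrology~\cite{Cable}.

To match this bound, we embed a clock into unweighted qubits. Number the $r$-bit strings of each Hamming weight, and collect the strings with the same number into a chain. The binomial coefficients are unimodal, so the weights in each chain are consecutive. The number of chains is $\binom r{\lfloor r/2\rfloor}\leq2^r/\sqrt r$. Cut each chain into segments of $m_2$ consecutive weights, discarding at most $m_2-1$ strings. Doing this for each feature retains a fraction
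\begin{equation}
\varrho\geq1-d(m_2-1)/\sqrt r
\end{equation}
of the basis states of $rd$ qubits. On each product of $d$ segments, a layer that rotates all these qubits acts as a clock of size $m_2$, up to a scalar phase.

Repeating this layer $m_1$ times gives the same clock at input $m_1\bx$. A separate clock of size $m_1$ can be driven by $m_1-1$ layers with one rotation per feature. Writing $\bN=\bN_1+m_1\bN_2$, the two form a clock of size $m=m_1m_2$ that costs $2m_1-1$ layers. Run the circuit of Eq.~\eqref{eq:four} on each product of segments, where the scalar phases again cancel. The discarded subspace, including the idle qubits, has even dimension. On it, take $W_1$ to be a traceless unitary and the other blocks to be the identity, so that it contributes zero. The total output is then $\varrho$ times that of Eq.~\eqref{eq:four}.

For $L\geq4$, let $m_1$ and $m_2$ be the largest powers of two with $4(2m_1-1)\leq L$ and $m_2-1\leq\delta\sqrt r/(2d)$. Then $m>\delta L\sqrt r/(64d)$ and $\varrho\geq1-\delta/2$. We can therefore apply Result~\ref{res:four} to $g/\varrho$ with margin $\delta/2$, once $m$ is large enough. Conversely, Eq.~\eqref{eq:gauss} applies to the target $(1-\delta)e^{iK(x_1+\cdots+x_d)}$. The two bounds combine as follows.

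\begin{result}
\label{res:band}
Let $L\geq4$ and $r\geq1$. For unweighted models to generate every $g\in\mathcal T_K$ with $\|g\|_\infty\leq1-\delta$ exactly, the conditions
\begin{equation}
L\sqrt r\geq C'K(d/\delta)^{5/2}\ln(2d/\delta)\qquad\text{and}\qquad L\sqrt r\geq K\sqrt{2d/|\ln(1-\delta)|}
\end{equation}
are sufficient and necessary, respectively, where $C'$ is an absolute constant. For fixed $d$ and $\delta$, the largest such $K$ grows as $\Theta(L\sqrt r)$.
\end{result}

Idle qubits can also be eliminated. Take $m_1=1$, fix $m_2=m$ as required by Result~\ref{res:four} with margin $\delta/2$, and let $D$ be the dimension of its idle register. At most $(r+1)^d$ different scalar phases occur among the products of segments. A bundle of $D$ products with the same phase is a clock tensored with a $D$-dimensional space on which the encoding acts trivially. Forming such bundles discards a further fraction of at most $Dm^d(r+1)^d2^{-rd}$, and the discarded dimension is still even. For large $r$, the total discarded fraction is below $\delta/2$. Hence four layers generate every polynomial of norm below one even if all layers are identical and every qubit receives a plain rotation $R_z(x_j)$.

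\section{DQC1 with a Small Working Register}
\label{sec:small}

The two-round lookup uses a separate register for each cell. For real targets, more rounds reduce the memory exponentially. We use the identity of Cook and Mertz, which recovers a value of a polynomial from its values on a punctured line~\cite{CM}; see also Goldreich's refinement~\cite{Goldreich}.

First consider a table of signs $\varepsilon(\ba,\bc)=\pm1$. A cell is specified by $\beta=d\log_2Q$ bits. Put $k=\lceil\log_2\beta\rceil$ and split these bits into $p=\lceil\beta/k\rceil$ digits of $k$ bits. Identify the digit values with $2^k$ elements of the field $\mathbb F$ of order $4^k$, so that cells become points of $\mathbb F^p$. Let $J=4^k-1<4\beta^2$, let $\xi$ generate the multiplicative group of $\mathbb F$, and let $\chi:\mathbb F\to\{\pm1\}$ be a nontrivial additive character.

For each $\ba$, Lagrange interpolation gives a polynomial $G_{\ba}$ on $\mathbb F^p$ with $\chi(G_{\ba}(\bc))=\varepsilon(\ba,\bc)$ for all cells. Its total degree is at most $p(2^k-1)\leq2^k(2^k-1)<J$. We have $\sum_{i=1}^J\xi^{i\nu}=0$ for $0<\nu<J$, and $J$ is odd, so
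\begin{equation}
\sum_{i=1}^JG_{\ba}\big(\bc+\xi^i(\by-\bc)\big)=G_{\ba}(\bc)\qquad\text{for all }\by\in\mathbb F^p .
\end{equation}
On an idle register with basis $\mathbb F^p$, define the unitaries $A_{\ba}|\by\rangle=\chi(G_{\ba}(\by))|\by\rangle$ and $B_{\bc}|\by\rangle=|\bc+\xi(\by-\bc)\rangle$. Since $\xi^J=1$,
\begin{equation}
\label{eq:sign}
(A_{\ba}B_{\bc})^J=\varepsilon(\ba,\bc)\,I .
\end{equation}
This lookup uses $2kp\leq4\beta$ qubits.

Next let $H$ be real with $|H|\leq1-1/R$. Add an idle register with $R|\mathcal C|$ sectors $u$, and identify $|\mathcal C|$ of them with the cells. The possible sums of $(R-1)|\mathcal C|$ signs are spaced by two, so we can write
\begin{equation}
R|\mathcal C|\,H(\ba,\bc)=e(\ba,\bc)+\sum_{u\notin\mathcal C}\varepsilon_u(\ba,\bc),\qquad\varepsilon_u=\pm1,\quad|e|\leq1 .
\end{equation}
In each sector $u\notin\mathcal C$, run Eq.~\eqref{eq:sign} for $\varepsilon_u$. In each sector $u\in\mathcal C$, set $A^{(1)}_{\ba}=e(\ba,u)I$, let $B^{(1)}_{\bc}$ be $I$ if $u=\bc$ and zero otherwise, and use identities in all later rounds. The mean over the sectors is exactly $H(\ba,\bc)$, and only two blocks are nonunitary.

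We insert this lookup into Sec.~\ref{sec:exact}, with the least $Q$ and $w$ allowed by Eq.~\eqref{eq:conditions}. Setting $\Lambda=d\log_2(2dK/\delta)$, we have $\beta=O(\Lambda)$, $J=O(\Lambda^2)$ and $m\leq K\,\mathrm{poly}(\Lambda/\delta)$. Hence $d\log(dJm)=O(\Lambda)$, and we obtain the following.

\begin{result}
\label{res:small}
Every real $g\in\mathcal T_K$ with $\|g\|_\infty\leq1-\delta$ is the exact output of a DQC1 model with $n=O(\Lambda)$ mixed qubits and $L=O(\Lambda^2)$ layers. If the weights are implemented by repeating gates, the model has $K\,\mathrm{poly}(\Lambda/\delta)$ unweighted encoding rotations.
\end{result}

In particular, consider a QNN of any width that encodes each feature with at most $K$ unweighted rotations. Its output is a real element of $\mathcal T_K$, so DQC1 reproduces it up to the factor $1-\delta$ with polynomial overhead in encoding gates. Simply projecting $n$ mixed qubits onto $|\bm0\rangle$ would instead lose a factor of $2^{-n}$. Compared with the pure-state construction of Ref.~\cite{Jing}, Result~\ref{res:small} uses more encoding gates, but it needs only one clean qubit and restricts only the supremum norm of the target.

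The width cannot be reduced much. The values of these targets on a regular grid of $(2K+1)^d$ points fill a set with nonempty interior. The model depends smoothly on $L(4^n+nd)$ real parameters, so Sard's theorem requires $L(4^n+nd)\geq(2K+1)^d$. If $K\geq d/\delta$, the right-hand side is at least $2^{\Lambda/2}$. In that regime, $n=\Omega(\Lambda)$ for every depth polynomial in $\Lambda$.

\section{Finite Temperatures and Multi-qubit Measurement}
\label{sec:thermal}

Reference~\cite{KP} also considers a working register in a general state $\rho$ and an additional observable $M$ on that register, and observes that neither changes the frequency spectrum. With both extensions and $\|M\|\leq1$, the output is $\mathrm{tr}(\rho MU)=\tau(2^n\rho MU)$. In Eq.~\eqref{eq:cs}, this replaces $W$ by $2^n\rho MW$. For three layers, Eq.~\eqref{eq:corr} becomes
\begin{equation}
\Big|2^{-d}\sum_{\bb}\ell(\bb)f(\pi\bb)\Big|\leq\sqrt{2^n\,\mathrm{tr}\rho^2}\;0.944^{\,d/3}.
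\end{equation}
Thus multi-qubit measurement alone does not lower the threshold. For a product thermal state with polarization $\alpha$ per working qubit, the prefactor is $(1+\alpha^2)^{n/2}$, and constant correlation requires $n\alpha^2=\Omega(d)$. On the other hand, a pure working register solves the task in two layers, by a Hadamard test of the QNN described after Eq.~\eqref{eq:label}. The temperature therefore affects the class of functions, even though it leaves the spectrum unchanged.

\section{Conclusions and Discussions}
\label{sec:conc}

We have shown that parameterized DQC1 becomes a universal approximator at exactly four encoding layers. Below this depth, no number of mixed qubits matches a one-layer QNN. At this depth, every trigonometric polynomial of norm below one is generated exactly and at its full amplitude. The exponential concentration that Ref.~\cite{KP} derives for random unitaries is thus a property of typical parameters, and it does not limit what wide models can represent.

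These results concern expressivity with unrestricted trainable blocks. Our blocks generally contain a number of elementary gates exponential in $d$. This is unavoidable for generic targets, which have $(2K+1)^d$ independent coefficients, but the constructions also do not preserve the gate count of a small QNN. They therefore do not give an efficient simulation of universal quantum computation. They are consistent with the oracle separations of Ref.~\cite{Girish}, where a query addresses one input bit per basis state, whereas an encoding layer acts with all features. We make no claim that gradient-based training finds these blocks.

Several questions remain open. One is to describe $\Fbar_3$ exactly. Another is whether a constant number of layers and a width polynomial in $d$ can be achieved together, since Results~\ref{res:four} and~\ref{res:small} achieve them separately. It would also be useful to close the gap in the dependence on $d$ and $\delta$ in Result~\ref{res:band}.

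\appendix
\section{Invertibility of the Convolution}
\label{app:kernel}

In this appendix, we prove Eq.~\eqref{eq:inverse}. Since $\eta<1/4$ and $J\geq2$, Eq.~\eqref{eq:conditions} implies $Q>4\pi K$ and $w\geq16$. The expansion $F(t)=m^{-1}\sum_{|k|<m}(1-|k|/m)e^{ikt}$ shows that the $m$ translates of $F$ by multiples of $2\pi/m$ sum to one. Hence $0\leq\phi\leq1$. The function $\phi$ is even and satisfies $Q\langle\phi\rangle=1$, where $\langle\cdot\rangle$ denotes the mean over $[-\pi,\pi]$.

We first bound the mass $\mu=Q\langle\phi^J\rangle$. Define
\[
\nu_k=\frac1{mw}\Big|\sum_{u=0}^{w-1}e^{2\pi iku/m}\Big|^2,\qquad\text{so that}\qquad\sum_{k=0}^{m-1}\nu_k=1 .
\]
Parseval's identity, with the terms $k$ and $k-m$ paired, gives
\begin{equation}
Q\langle\phi^2\rangle=\sum_{|k|<m}\Big(1-\frac{|k|}m\Big)^2\nu_k=1-2\sum_{k=0}^{m-1}\frac km\Big(1-\frac km\Big)\nu_k .
\end{equation}
Let $k'=\min(k,m-k)$. Then $\frac km(1-\frac km)\leq k'/m$, and $\sin(\pi k/m)\geq2k'/m$ implies $\nu_k\leq Q/(4k'^2)$ for $k\neq0$. The terms with $k'\leq Q$ lower $Q\langle\phi^2\rangle$ by at most $2Q/m=2/w$. The other terms lower it by at most $w^{-1}\sum_{k'=Q+1}^{m/2}1/k'\leq(\ln w)/w$. Using $\phi-\phi^J\leq J\phi(1-\phi)$, we find
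\begin{equation}
\label{eq:mass}
\mu\geq1-J(2+\ln w)/w\geq1-\eta .
\end{equation}

Next we bound the second moment. Put $t_0=2\pi/Q$. The shifts in the definition of $\phi$ are at most $t_0/2$ in modulus. For $t_0\leq|t|\leq\pi$, every argument of $F$ is therefore at distance at least $|t|/2$ from $2\pi\mathbb Z$. It follows that $\phi(t)\leq4\pi^2w/(mt)^2=t_0^2/(wt^2)$. Since $\phi^J\leq\phi^2$ and $Q/(2\pi)=1/t_0$,
\begin{equation}
\label{eq:moment}
Q\langle t^2\phi^J\rangle\leq\mu t_0^2+\frac2{t_0}\int_{t_0}^\infty\frac{t_0^4}{w^2t^2}\,dt=\Big(\mu+\frac2{w^2}\Big)t_0^2\leq2\mu t_0^2 .
\end{equation}

Finally, write $T=T_1\cdots T_d$, where $T_j$ is the convolution in the $j$th variable. Bernstein's inequality states that $\|\partial_jh\|_\infty\leq K\|h\|_\infty$ for $h\in\mathcal T_K$~\cite{Zygmund}, and hence $\|\partial_j^2h\|_\infty\leq K^2\|h\|_\infty$. The first-order term in the Taylor expansion of $h$ integrates to zero because $\phi$ is even. Equations~\eqref{eq:moment} and~\eqref{eq:conditions} then give
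\begin{equation}
\|T_jh-\mu h\|_\infty\leq\tfrac12K^2\|h\|_\infty\,Q\langle t^2\phi^J\rangle\leq\eta\mu\|h\|_\infty .
\end{equation}
By Eq.~\eqref{eq:mass}, $\|T_jh\|_\infty\geq(1-\eta)^2\|h\|_\infty$. Each $T_j$ preserves $\mathcal T_K$, so $\|Th\|_\infty\geq(1-\eta)^{2d}\|h\|_\infty\geq(1-\delta/2)\|h\|_\infty$.

\begin{thebibliography}{99}
\bibitem{KL} E. Knill and R. Laflamme, Power of one bit of quantum information, Phys. Rev. Lett. \textbf{81}, 5672 (1998).
\bibitem{Schuld} M. Schuld, R. Sweke, and J. J. Meyer, Effect of data encoding on the expressive power of variational quantum-machine-learning models, Phys. Rev. A \textbf{103}, 032430 (2021).
\bibitem{PS21} A. P\'erez-Salinas, D. L\'opez-N\'u\~nez, A. Garc\'ia-S\'aez, P. Forn-D\'iaz, and J. I. Latorre, One qubit as a universal approximant, Phys. Rev. A \textbf{104}, 012405 (2021).
\bibitem{Yu22} Z. Yu, H. Yao, M. Li, and X. Wang, Power and limitations of single-qubit native quantum neural networks, in \emph{Advances in Neural Information Processing Systems 35} (2022).
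\bibitem{PS24} A. P\'erez-Salinas, M. Yaghubi Rad, A. Barthe, and V. Dunjko, Universal approximation of continuous functions with minimal quantum circuits, arXiv:2411.19152.
\bibitem{Jing} M. Jing, X. Wang, Z. Yu, and L. Zhang, Multivariate quantum signal processing with optimal query complexity, arXiv:2610.03393.
\bibitem{KP} Y. Kim and D. K. Park, Expressivity of deterministic quantum computation with one qubit, arXiv:2411.02751.
\bibitem{Girish} U. Girish, Fourier spectrum of noisy quantum algorithms, arXiv:2510.06385.
\bibitem{Shao} C. Shao, A sensitivity-constrained polynomial method for DQC1 query complexity, arXiv:2611.26231.
\bibitem{BCKLS} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff, and F. Speelman, Computing with a full memory: Catalytic space, in \emph{Proc. 46th ACM STOC} (2014).
\bibitem{ASV} A. Ambainis, L. J. Schulman, and U. Vazirani, Computing with highly mixed states, J. ACM \textbf{53}, 507 (2006).
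\bibitem{QCS} H. Buhrman, M. Folkertsma, I. Mertz, F. Speelman, S. Strelchuk, S. Subramanian, and Q. Tupker, Quantum catalytic space, arXiv:2506.16324.
\bibitem{Potechin} A. Potechin, A note on amortized branching program complexity, arXiv:1611.06632.
\bibitem{CM} J. Cook and I. Mertz, Tree evaluation is in space $O(\log n\cdot\log\log n)$, in \emph{Proc. 56th ACM STOC} (2024).
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII, Sec.~1.2.
\bibitem{Gowers} W. T. Gowers, A new proof of Szemer\'edi's theorem, Geom. Funct. Anal. \textbf{11}, 465 (2001).
\bibitem{Fran} N. Frantzikinakis, Multiple correlation sequences and nilsequences, arXiv:1407.0631.
\bibitem{AET} T. Austin, T. Eisner, and T. Tao, Nonconventional ergodic averages and multiple recurrence for von Neumann dynamical systems, arXiv:0912.5093.
\bibitem{KlauckLim} H. Klauck and D. Lim, The power of one clean qubit in communication complexity, arXiv:1807.07762.
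\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, Proc. Natl. Acad. Sci. USA \textbf{32}, 331 (1946).
\bibitem{Tsirelson} B. S. Tsirelson, Quantum analogues of the Bell inequalities. The case of two spatially separated domains, J. Sov. Math. \textbf{36}, 557 (1987).
\bibitem{JKMW} R. Jozsa, B. Kraus, A. Miyake, and J. Watrous, Matchgate and space-bounded quantum computations are equivalent, Proc. R. Soc. A \textbf{466}, 809 (2010).
\bibitem{Barthe} A. Barthe and A. P\'erez-Salinas, Gradients and frequency profiles of quantum re-uploading models, arXiv:2311.10822.
\bibitem{Cable} H. Cable, M. Gu, and K. Modi, Power of one bit of quantum information in quantum metrology, Phys. Rev. A \textbf{93}, 040304(R) (2016).
\bibitem{Goldreich} O. Goldreich, On the Cook--Mertz tree evaluation procedure, ECCC Report TR24-109 (2024).
\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series}, 2nd ed. (Cambridge University Press, 1959), Vol.~II, Chap.~X.
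\end{thebibliography}

\end{document}
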